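\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{{\rm div}\,}

\begin{document}

\centerline{{\Large{\sc On Sobolev estimates for logarithms of solutions}}}

\centerline{{\Large{\sc to Fokker--Planck--Kolmogorov equations}}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}

\vskip .1in

We obtain two results on nonnegative solutions $\varrho$ of stationary
Fokker--Planck--Kolmogorov equations on $\R^d$ whose drift $b$ is locally Lebesgue
integrable to a power $p$ below the classical threshold~$d$.
The first says that $\log\varrho$ belongs to the Sobolev class $W^{p,1}_{loc}$,
with a bound linear in the drift, as soon as $p>d-1$. For $d\ge3$ we also assume
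that $|b|^2\varrho$ is locally integrable, as it is for bounded solutions.
For $p<d-1$ the assertion is false, with the single exception of $p=2$.
The second result answers a question left open by Bogachev, Popova and Shaposhnikov.
On the plane, local integrability of the drift makes every nonzero solution positive
almost everywhere, while for every $d\ge3$ there are smooth compactly supported
probability solutions with integrable drifts. We also find the exact exponent
for uniqueness of probability solutions with $|b|^2\varrho\in L^1(\R^d)$.

\section{Introduction}

The stationary Fokker--Planck--Kolmogorov equation
\begin{equation}\label{eq}
\Delta\varrho-\dv(\varrho b)=0
\end{equation}
describes invariant densities of diffusions. Its theory for irregular drifts
continues to attract attention, see, e.g., \cite{BKR}, \cite{BKRS}, \cite{BSS},
\cite{BKS}, and~\cite{Lee}. Let $d\ge2$, let $\Omega\subset\R^d$ be a connected open
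set, and let $b$ be a Borel vector field on~$\Omega$. A solution will always be a
{\it nonnegative} function $\varrho$ such that $\varrho$ and $|b|\varrho$ are locally
integrable and
$$
\int_\Omega[\Delta\varphi+\langle b,\nabla\varphi\rangle]\varrho\,dx=0
\quad\forall\,\varphi\in C_0^\infty(\Omega).
$$
It is a probability solution if its integral equals~$1$, and it has finite energy if
$|b|^2\varrho\in L^1_{loc}(\Omega)$. As in~\cite{BPS}, $W^{p,1}$ stands for the class of
functions in $L^p$ with first order derivatives in~$L^p$. We write $B_R$ for a ball
of radius~$R$, $kB$ for the ball concentric with $B$ and $k$ times larger, and $(f)_B$
for the mean of $f$ over~$B$. Balls appearing in one formula are concentric.

The classical theory requires $|b|\in L^p_{loc}$ with $p>d$. Then every nonzero solution
is in $W^{p,1}_{loc}$ and has a positive continuous version, and on $\R^d$ there is
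at most one probability solution with $|b|\varrho\in L^1(\R^d)$
(see \cite{BKR} and \cite{BKRS}). For $p<d$ Harnack's inequality and Sobolev regularity
break down: the function $|x|^\alpha$ with $\alpha>1-d$ is a solution for
$b=\alpha x/|x|^2$. Note, however, that its logarithm is as regular as the drift permits.

Another line of work assumes integrability with respect to the solution.
It goes back to the estimate
\begin{equation}\label{L2}
\int_{\R^d}\frac{|\nabla\varrho|^2}{\varrho}\,dx\le\int_{\R^d}|b|^2\varrho\,dx
\end{equation}
for probability solutions on $\R^d$, see~\cite{BR}. Bogachev, Popova and
Shaposhnikov~\cite{BPS} proved that the inclusion $|b|\varrho\in L^1(\R^2)$ does not imply
$\varrho\in W^{1,1}_{loc}$. In one of their examples the density has compact support
and the drift is not locally Lebesgue integrable. In another the drift is locally
integrable and the density is positive. At the end of \cite[Section~3]{BPS} they leave
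open whether a probability solution and its drift can both have compact support
while $|b|$ and $|b|\varrho$ are both integrable. This is the extreme case of a general
question: what is left of the classical theory when $p\le d$?

Our first result is that the Sobolev regularity of $\log\varrho$ persists down to the
exponent $d-1$. If $|b|\in L^p_{loc}(\Omega)$ with $p>d-1$, then every nonzero solution
(of finite energy if $d\ge3$) is positive almost everywhere and
\begin{equation}\label{main}
\|\nabla\log\varrho\|_{L^p(B_R)}\le C(d,p)\bigl(R^{d/p-1}+\|b\|_{L^p(B_{2R})}\bigr)
\end{equation}
whenever the closure of $B_{2R}$ lies in~$\Omega$. No smallness of the drift is needed.
For $p=2$ this bound holds in all dimensions by Moser's computation~\cite{Mos}
(see also~\cite{Boc}). We show that it fails for every other $p<d-1$, even for bounded
solutions. To our knowledge, no estimate of this kind was known for $p<d$, $p\ne2$.
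The norms in (\ref{main}) are taken with respect to Lebesgue measure. Estimates with the
weight~$\varrho$, also discussed in~\cite{BPS}, are a different problem and are not
considered here.

Our second result answers the question from~\cite{BPS} in every dimension. On the plane
there is no such example: if $|b|\in L^1_{loc}$, then each nonzero solution is positive
almost everywhere. This is an analog for drifts of the strong maximum principle of
Ancona~\cite{Anc} and Brezis--Ponce~\cite{BP} for integrable potentials. For $d\ge3$ examples
exist, with $\varrho\in C_0^\infty$ and $|b|\in L^p$ for any given $p<2$. It follows that
$p=\min(2,d-1)$ suffices for the uniqueness of a probability solution with
$|b|^2\varrho\in L^1(\R^d)$, and no smaller $p\ge1$ does.

The following informal picture explains the two exponents. A drift can carry flux along a
tube of radius~$r$, at a cost of about $r^{d-1-p}$ per unit length in the integral
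of~$|b|^p$. For $p<d-1$ thin tubes are almost free, so they can feed point sources anywhere.
Point sinks are almost free only if $p<2$. For $p>d-1$ most spheres meet no tube, and a
single such sphere lets us compare $\varrho$ with a harmonic function.

Several ideas below are borrowed. Selection of good spheres is a known way of gaining one
dimension, see \cite{BeS} and \cite{AD}, where it is used to prove local boundedness.
Lemma~\ref{entropy} is a variant of the entropy estimates of~\cite{BRS}, and the passage to
$L^p$ follows Caffarelli and Peral~\cite{CP}. On the plane we combine the reduction to
generalized analytic functions~\cite{Vek} with Calabi's embedding of the hyperbolic plane
into a Hilbert space~\cite{Cal} and a selection of points as in Zalcman's lemma~\cite{Zal}.
The examples use small holes as in Cioranescu--Murat~\cite{CM} and concentrated tubes as in
Modena--Sz\'ekelyhidi~\cite{MS}. For sign-changing compactly supported solutions of equations
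with singular drifts see~\cite{KT}, and for uniqueness in a finite energy class in the
parabolic case see~\cite{Por}.

Two points remain open. We do not know whether (\ref{main}) holds for $p=d-1$ when $d\ge4$,
nor whether finite energy can be dispensed with when $d\ge3$ and $d-1\le p\le d$.
It cannot be dispensed with for $p=2$ and $d\ge4$.

Section~2 treats $d\ge3$ and Section~3 treats the plane. Section~4 contains the uniqueness
result and the statement of the counterexamples, whose construction is left to the last section.

\section{An estimate for the logarithmic gradient}

\begin{theorem}\label{t2}
Let $d\ge3$, and let $p>d-1$ or $p=2$. Suppose that $|b|\in L^p_{loc}(\Omega)$ and that
$\varrho$ is a nonzero solution of finite energy. Then $\varrho>0$ a.e.,
$\log\varrho\in W^{p,1}_{loc}(\Omega)$, and {\rm(\ref{main})} holds.
\end{theorem}

We first consider smooth solutions. Let $a$ be a smooth vector field on the closure of a
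smooth bounded domain. The operator $\sigma\mapsto\Delta\sigma-\dv(\sigma a)$ is adjoint to an
operator without zero order term. Hence its Dirichlet problem with smooth data has a unique
smooth solution, which is nonnegative for nonnegative boundary values and positive for
positive ones (see \cite[Chapters 6 and~8]{GT}).

\begin{lemma}\label{entropy}
Let $f,g$ be positive Lipschitz functions on a closed ball $B$ that coincide on~$\partial B$.
Let $\alpha,\beta$ be bounded vector fields and let $\nu$ be a finite nonnegative measure on~$B$.
Suppose that
$$
\int_B\langle\nabla f-f\alpha,\nabla\varphi\rangle\,dx
=\int_B\langle\nabla g-g\beta,\nabla\varphi\rangle\,dx=\int_B\varphi\,d\nu
$$
for all Lipschitz $\varphi$ vanishing on $\partial B$. Then
$$
\int_B|\nabla\log(f/g)|^2f\,dx\le\int_B|\alpha-\beta|^2f\,dx.
$$
\end{lemma}
\begin{proof}
Let $t=f/g$. Take $\varphi=\log t$ in the equation for $f$ and $\varphi=t-1$ in the
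equation for~$g$, and subtract. Since $g\nabla t=f\nabla\log t$, we obtain
$$
\int_B\langle\nabla\log t-\alpha+\beta,\nabla\log t\rangle f\,dx
=\int_B(\log t-t+1)\,d\nu\le0.
$$
It remains to use the Cauchy inequality.
\end{proof}

The exponent $d-1$ enters through the next lemma.

\begin{lemma}\label{comp}
Let $d\ge3$ and $q>d-1$. Let $B$ be a ball, and let $b$ and $\varrho>0$ be smooth and satisfy
{\rm(\ref{eq})} on the closure of~$4B$. Then there is a positive harmonic function $h$ on $2B$
such that
\begin{equation}\label{c1}
\bigl(|\nabla\log\varrho-\nabla\log h|^2\bigr)_{2B}\le C(d,q)\bigl((|b|^q)_{4B}\bigr)^{2/q},
\end{equation}
\begin{equation}\label{c2}
\sup_B|\nabla\log h|^2\le C(d)\bigl(|\nabla\log h|^2\bigr)_{2B}.
\end{equation}
\end{lemma}
\begin{proof}
By scaling we can assume that $B$ is the unit ball centered at the origin. Put
$m=\|b\|_{L^q(B_4)}$. Apply the weak type inequality for the maximal function on the line to
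the image of the measure $|b|^qI_{B_4}\,dx$ under $x\mapsto|x|$. We find $a\in(2,3)$ such that the
integral of $|b|^qI_{B_4}$ over $\{a-r<|x|<a+r\}$ is at most $Crm^q$ for all $r>0$.
Let $S=\{|x|=a\}$. As $q>2$, H\"older's inequality gives
$$
r^{2-d}\int_{B_4\cap\{|x-y|<r\}}|b|^2\,dx\le Cm^2r^{2-2(d-1)/q},\quad y\in S.
$$
The exponent on the right is positive. Summing over dyadic~$r$, we see that the Green function
$\Gamma(x,y)\le C|x-y|^{2-d}$ of the ball $B_4$ satisfies
\begin{equation}\label{kato}
\int_{B_4}\Gamma(x,y)|b(x)|^2\,dx\le Cm^2\quad\forall\,y\in S.
\end{equation}

Let $\sigma$ solve (\ref{eq}) in $\{a<|x|<4\}$ with $\sigma=0$ on $S$ and $\sigma=\varrho$ on
$\partial B_4$. Then $0\le\sigma\le\varrho$. Extend $\sigma$ by zero to $B_a$ and set
$g=\varrho-\sigma$. The function $g\ge0$ is Lipschitz, vanishes on $\partial B_4$, and equals
$\varrho$ on~$B_2$. Integration by parts gives
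$$
\int_{B_4}\langle\nabla g-gb,\nabla\varphi\rangle\,dx=\int_S\varphi\,d\nu
$$
for Lipschitz $\varphi$ vanishing on $\partial B_4$. Here $\nu$ is the measure on $S$ whose
density is the radial derivative of $\sigma$ taken from outside, so $\nu\ge0$.
Moreover $\nu\ne0$, since otherwise $g=0$.

Let $h(x)=\int_S\Gamma(x,y)\,\nu(dy)$. This function is Lipschitz and vanishes on $\partial B_4$.
On $B_2$ it is harmonic and satisfies $h\ge c(d)\nu(S)$. Apply Lemma~\ref{entropy} to $h+\delta$ and
$g+\delta$ with $\alpha=0$ and $\beta=bg/(g+\delta)$, and let $\delta\to0$. By (\ref{kato}) we obtain
$$
c(d)\nu(S)\int_{B_2}|\nabla\log(h/\varrho)|^2\,dx\le\int_{B_4}|b|^2h\,dx\le Cm^2\nu(S),
$$
which is (\ref{c1}). Finally, $h$ is comparable to $h(0)$ on $B_{3/2}$ by Harnack's inequality,
and $\nabla h$ is harmonic. This gives~(\ref{c2}).
\end{proof}

\begin{lemma}\label{apriori}
Let $d$ and $p$ be as in Theorem~{\rm\ref{t2}}. Then {\rm(\ref{main})} holds if $b$ and $\varrho>0$
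are smooth and satisfy {\rm(\ref{eq})} on the closure of~$B_{2R}$.
\end{lemma}
\begin{proof}
We can assume that $R=1$. Let $u=\log\varrho$, $g=|\nabla u|^2$, and $D=B_{3/2}$. For
$\zeta\in C_0^\infty(B_2)$ the test function $\zeta^2/\varrho$ yields
$$
\int\zeta^2g\,dx=\int\bigl[\zeta^2\langle b,\nabla u\rangle
+2\zeta\langle\nabla\zeta,\nabla u-b\rangle\bigr]\,dx .
$$
Therefore,
\begin{equation}\label{moser}
\int_Dg\,dx\le C\bigl(1+\|b\|^2_{L^2(B_2)}\bigr),
\end{equation}
which settles the case $p=2$.

Let $d-1<q<p$. Denote by $\mathcal M$ the uncentered maximal operator over balls and put
$$
G=\mathcal M(gI_D),\quad H=\bigl(\mathcal M(|b|^qI_D)\bigr)^{2/q}.
$$
Fix a cube $Q_0$ of diameter $1/100$ meeting $B_1$ and let
$E_\lambda=\{x\in Q_0\colon G(x)>\lambda\}$. If $\lambda\ge\lambda_0:=C\int_Dg\,dx$ with $C$ large,
then $|E_\lambda|<|Q_0|$. Hence $E_\lambda$ is, up to a null set, the disjoint union of the maximal
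dyadic subcubes $Q$ of $Q_0$ contained in it. The parent of each $Q$ contains a point $x_Q$
with $G(x_Q)\le\lambda$.

Let $\delta\in(0,1)$ and suppose that $H\le\delta\lambda$ at some point of~$Q$. Let $B$ be the ball
concentric with $Q$ of radius $3\,{\rm diam}\,Q$. Then $x_Q\in B$ and $4B\subset D$.
Take $h$ from Lemma~\ref{comp} and put $g_1=|\nabla u-\nabla\log h|^2$. We have
$(g_1)_{2B}\le C\delta\lambda$ and $(g)_{2B}\le\lambda$. By (\ref{c2}) it follows that
$g\le2g_1+C\lambda$ on~$B$. If a ball $B'$ meets $Q$ and is not contained in~$B$, then $x_Q\in3B'$,
so $(gI_D)_{B'}\le3^d\lambda$. Thus
$$
G\le2\mathcal M(g_1I_B)+C_1\lambda\quad\hbox{on } Q,
$$
where $C_1\ge1$ does not depend on~$\delta$. With $K=C_1+2$ the weak type inequality gives
$|Q\cap E_{K\lambda}|\le C\delta|Q|$. Summing over the cubes, we obtain
$$
|E_{K\lambda}|\le C\delta|E_\lambda|+|\{H>\delta\lambda\}|,\quad\lambda\ge\lambda_0 .
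$$
Multiplication by $\lambda^{p/2-1}$ and integration yield
$$
K^{-p/2}\int_{Q_0}G^{p/2}\,dx\le C\lambda_0^{p/2}+C\delta\int_{Q_0}G^{p/2}\,dx
+\delta^{-p/2}\int_{\R^d}H^{p/2}\,dx .
$$
The function $G$ is bounded, so for small $\delta$ the middle term can be absorbed.
Since $p>q$, the last integral is at most $C\|b\|^p_{L^p(D)}$. It remains to use the bound $g\le G$
and (\ref{moser}), and to cover $B_1$ by finitely many cubes~$Q_0$.
\end{proof}

From now on $\chi\in C_0^\infty(B_1)$ is a radial probability density and
$\chi_r(x)=r^{-d}\chi(x/r)$.

\begin{proof}[Proof of Theorem~\ref{t2}]
Let the closure of $B_{2R}$ lie in~$\Omega$. Truncating and smoothing~$b$, we find smooth fields
$a_n$ converging to $b$ both in $L^p(dx)$ and in $L^2(\varrho\,dx)$ on a slightly larger ball.
The function $\varrho_\varepsilon=\varrho*\chi_\varepsilon+\varepsilon$ solves (\ref{eq}) in $B_{2R}$
with the smooth drift $b_\varepsilon=((\varrho b)*\chi_\varepsilon)/\varrho_\varepsilon$.
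By the Cauchy inequality
$$
|b_\varepsilon(x)-a_n(x)|^2\varrho_\varepsilon(x)\le
\int|b(y)-a_n(x)|^2\varrho(y)\chi_\varepsilon(x-y)\,dy+\varepsilon|a_n(x)|^2 .
$$
Hence there are $\varepsilon_n\to0$ for which the integrals of
$|b_{\varepsilon_n}-a_n|^2\varrho_{\varepsilon_n}$ over $B_{2R}$ tend to zero.
Let $\sigma_n>0$ be the solution in $B_{2R}$ with drift $a_n$ and boundary values
$\varrho_{\varepsilon_n}$. Lemma~\ref{entropy} with $\nu=0$ gives
\begin{equation}\label{close}
\int_{B_{2R}}|\nabla\log(\varrho_{\varepsilon_n}/\sigma_n)|^2\varrho_{\varepsilon_n}\,dx\to0 .
\end{equation}

Put $v_n=\log\sigma_n-(\log\sigma_n)_{B_R}$. By Lemma~\ref{apriori}, a subsequence of $v_n$
converges weakly in $W^{p,1}(B_R)$ and a.e. to a function~$v$. The norm $\|\nabla v\|_{L^p(B_R)}$
is bounded by the right-hand side of~(\ref{main}). The functions
$\theta_n=(\varrho_{\varepsilon_n}e^{-v_n})^{1/2}$ converge a.e. to $\theta=(\varrho e^{-v})^{1/2}$,
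and (\ref{close}) says that $e^{v_n/2}\nabla\theta_n\to0$ in $L^2(B_R)$.
Let $\xi_k(t)=\min(1,\max(0,2+t/k))$. Then
$$
\|\nabla[\xi_k(v_n)\arctan\theta_n]\|_{L^2(B_R)}\le
e^k\|e^{v_n/2}\nabla\theta_n\|_{L^2(B_R)}+2k^{-1}\|\nabla v_n\|_{L^2(B_R)} .
$$
Letting $n\to\infty$ and then $k\to\infty$, we see that $\theta$ is constant. Thus $\varrho=ce^v$
on $B_R$ with some $c\ge0$. Balls with $c=0$ cannot meet balls with $c>0$. Since $\Omega$ is connected
and $\varrho$ is nonzero, we always have $c>0$.
\end{proof}

\begin{remark}\rm
Finite energy is automatic in Theorem~\ref{t2} if $\varrho$ is locally bounded, in particular if $p>d$.
For $p>d$, (\ref{main}) and the Sobolev embedding give Harnack's inequality with the constant
$\exp(C+CR^{1-d/p}\|b\|_{L^p(B_{2R})})$. For $d-1<p\le d$ we obtain instead that $\varrho$ has a
positive continuous version on almost every sphere in $\Omega$ with a given center.
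\end{remark}

\section{The planar case and the $L^1$-setting}

On the plane no assumption on the energy is needed, and the exponent $p=1$ can be reached.

\begin{theorem}\label{t3}
Let $d=2$ and $|b|\in L^1_{loc}(\Omega)$, and let $\varrho$ be a nonzero solution.

{\rm(i)} One has $\varrho>0$ a.e. In particular, no probability solution on $\R^2$ with a locally
integrable drift has compact support.

{\rm(ii)} If $|b|\in L^p_{loc}(\Omega)$ with $p>1$, then $\log\varrho\in W^{p,1}_{loc}(\Omega)$ and
{\rm(\ref{main})} holds.
\end{theorem}

Let $\mathcal H$ be the complex space $L^2(0,\infty)$ with norm $\|\cdot\|$. Define a holomorphic
mapping $\Phi$ from the half-plane $\{{\rm Re}\,w>0\}$ to $\mathcal H$ by
$$
\Phi(w)(t)=t^{-1/2}(e^{-t}-e^{-tw}).
$$

\begin{lemma}\label{embed}
One has $\|\Phi'(w)\|=1/(2\,{\rm Re}\,w)$. If $\ell_{jk}=\|\Phi(w_j)-\Phi(w_k)\|$, then
\begin{equation}\label{p1}
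|\log{\rm Re}\,w_1-\log{\rm Re}\,w_2|\le C(\ell_{12}+\ell_{12}^2),
\end{equation}
\begin{equation}\label{p2}
\ell_{13}\le\sqrt2\,\max(\ell_{12},\ell_{23})+2 .
\end{equation}
\end{lemma}
\begin{proof}
The first claim is immediate, since $\Phi'(w)(t)=t^{1/2}e^{-tw}$. Let $D_{jk}$ be the distance between
$w_j$ and $w_k$ in the hyperbolic metric $|dw|/{\rm Re}\,w$. By Frullani's formula
$$
\ell_{12}^2=\int_0^\infty|e^{-tw_1}-e^{-tw_2}|^2\,\frac{dt}{t}
=\log\frac{|w_1+\overline{w_2}|^2}{4\,{\rm Re}\,w_1\,{\rm Re}\,w_2}=2\log\cosh(D_{12}/2).
$$
Hence $D_{12}\le C(\ell_{12}+\ell_{12}^2)$. This yields (\ref{p1}), whose left-hand side is at most
$D_{12}$. We also have $D_{jk}-\log4\le\ell_{jk}^2\le D_{jk}$. So the triangle inequality for the hyperbolic
distance gives $\ell_{13}^2\le\ell_{12}^2+\ell_{23}^2+2\log4$, which implies~(\ref{p2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By scaling it suffices to consider a disc $B_2$ centered at the origin with closure in~$\Omega$.
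We identify $\R^2$ with $\mathbb C$ and put $m=\|b\|_{L^1(B_2)}$. The distribution
$J=\nabla\varrho-\varrho b$ has zero divergence. So on a slightly larger disc
$J=(\partial_2\psi,-\partial_1\psi)$ with a real distribution~$\psi$. Then $f=\varrho+i\psi$ satisfies
$$
\overline\partial f=\tfrac12\varrho\,(b_1+ib_2).
$$
The right-hand side is locally integrable, hence so is~$f$.

Fix $\delta>0$ and let $U=\Phi(f+\delta)$. On $\{{\rm Re}\,w\ge\delta\}$ the derivative $\Phi'$ is bounded
and continuous. The functions $f*\chi_\varepsilon$ have nonnegative real parts and converge to $f$ a.e. and in
$L^1(B_2)$, and $\overline\partial(f*\chi_\varepsilon)\to\overline\partial f$ in $L^1(B_2)$. Passing to the
limit in the chain rule, we obtain $\overline\partial U=\Phi'(f+\delta)\overline\partial f$ in the sense of
distributions. Therefore,
$$
\|\overline\partial U\|\le|b|/4 .
$$
Let $P$ be the convolution of $I_{B_2}\overline\partial U$ with $1/(\pi z)$. By Weyl's lemma $U=P+W$ a.e.
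on~$B_2$, where $W$ is a holomorphic $\mathcal H$-valued function. We have
$$
\|P\|\le\kappa:=|z|^{-1}*(|b|I_{B_2}).
$$
The function $\kappa$ does not depend on~$\delta$, and its mean over any disc of radius $r$ is at most $2m/r$.

We claim that
\begin{equation}\label{W}
\sup_{B_1}\|W'\|\le C(1+m).
\end{equation}
Let $z_0$ maximize $(3/2-|z|)^2\|W'(z)\|$ over $|z|\le3/2$. Put $s=3/2-|z_0|$ and $A=\|W'(z_0)\|$.
It suffices to prove that $As^2\le C(1+m)$, and we can assume that $As>0$.
If $|z-z_0|\le s/2$, then $\|W'(z)\|\le4A$. By Cauchy's estimate $\|W''(z)\|\le16A/s$ for
$|z-z_0|\le s/4$. So with $r=s/320$ we have
$$
\|W'(z)-W'(z_0)\|\le A/10\quad\hbox{for } |z-z_0|\le2r .
$$
Choose $z$ with $|z-z_0|<r$ such that at the three points $z-r$, $z$, $z+r$ we have $U=P+W$ and
$\kappa\le Cm/r$. Then
$$
\|U(z+r)-U(z-r)\|\ge1.8\,Ar-Cm/r,
$$
$$
\|U(z\pm r)-U(z)\|\le1.1\,Ar+Cm/r .
$$
The values of $U$ lie in the range of $\Phi$, so (\ref{p2}) applies. Since $1.1\sqrt2<1.6$, it gives
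$Ar\le C(1+m/r)$. This proves~(\ref{W}).

(i) By (\ref{p1}) and (\ref{W}), for all $z,z'\in B_1$ outside a null set,
$$
\Bigl|\log\frac{\varrho(z)+\delta}{\varrho(z')+\delta}\Bigr|\le C\bigl(1+m+\kappa(z)+\kappa(z')\bigr)^2 .
$$
The right-hand side is finite a.e. and independent of~$\delta$. Letting $\delta\to0$ along a sequence, we see
that either $\varrho=0$ a.e. on $B_1$ or $\varrho>0$ a.e. on~$B_1$. The claim follows since $\Omega$ is connected.

(ii) The derivative $\partial P$ is the Beurling transform of $I_{B_2}\overline\partial U$, and this transform
is bounded on $L^p(\mathbb C,\mathcal H)$ (see \cite[Chapter~II]{St}). Together with (\ref{W}) this shows that
$U\in W^{p,1}(B_1,\mathcal H)$ and
$$
\sum_{j=1}^2\|\partial_jU\|_{L^p(B_1,\mathcal H)}\le C\bigl(1+\|b\|_{L^p(B_2)}\bigr).
$$
On almost every line parallel to a coordinate axis $U$ has an absolutely continuous version. By (\ref{p1}) the same
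is true of $\log(\varrho+\delta)$, and $|\partial_j\log(\varrho+\delta)|\le C\|\partial_jU\|$. So (\ref{main})
holds for $\varrho+\delta$ in place of~$\varrho$. It remains to let $\delta\to0$, using (i) and the Poincar\'e inequality.
\end{proof}

\section{Uniqueness and counterexamples}

\begin{corollary}\label{uniq}
Let $|b|\in L^p_{loc}(\R^d)$ with $p=\min(2,d-1)$. Then there is at most one probability solution on $\R^d$ with
$|b|^2\varrho\in L^1(\R^d)$.
\end{corollary}
\begin{proof}
Let $\varrho_1,\varrho_2$ be two such solutions. They are positive a.e. by Theorems \ref{t2} and~\ref{t3}.
Put $\varrho=\varrho_1+\varrho_2$ and $\theta=\varrho_1/\varrho$. Let $g,g_1,F,F_1$ be the convolutions of
$\varrho,\varrho_1,\varrho b,\varrho_1b$ with $\chi_\varepsilon$, and let $t=g_1/g\in[0,1]$.
The fields $J=\nabla g-F$ and $J_1=\nabla g_1-F_1$ are smooth, integrable and divergence free, and
$$
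\dv\bigl(tJ_1-\tfrac12t^2J\bigr)=g|\nabla t|^2-\langle\nabla t,F_1-tF\rangle .
$$
Integrating against cut-off functions tending to $1$, we obtain
$$
\int_{\R^d}g|\nabla t|^2\,dx\le\int_{\R^d}\frac{|F_1-tF|^2}{g}\,dx .
$$
As $\varepsilon\to0$, the last integrand tends to zero a.e. It is dominated by
$4(|b|^2\varrho)*\chi_\varepsilon$, which converges in~$L^1$. So both integrals tend to zero.
By (\ref{L2}), applied to $g/2$, the integrals of $|J|^2/g$ stay bounded.
For any nonnegative $\Psi\in C^\infty([0,1])$ it follows that
$$
\Delta(\Psi(t)g)-\dv(\Psi(t)F)=\Psi'(t)\langle\nabla t,J\rangle+\dv(\Psi'(t)g\nabla t)\to0
$$
in the sense of distributions. Hence $\Psi(\theta)\varrho$ is a solution of finite energy, so it is either zero a.e. or
positive a.e. As $\Psi$ is arbitrary, $\theta$ is constant, and $\varrho_1=\varrho_2$.
\end{proof}

\begin{theorem}\label{t4}
Let $d\ge3$.

{\rm(i)} If $1\le p<2$, then there are a compactly supported field $b$ with $|b|\in L^p(\R^d)$ and a probability solution
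$\varrho\in C_0^\infty(\R^d)$ such that $|b|^s\varrho\in L^1(\R^d)$ for all $s\ge1$.

{\rm(ii)} If $2<p<d-1$, then there are a field $b$ with $|b|\in L^p_{loc}(\R^d)$ and a bounded probability solution
$\varrho$, positive outside the origin, such that $\log\varrho\notin W^{p,1}_{loc}(\R^d)$.

{\rm(iii)} If $1\le p<d-1$, then there are a compactly supported field $b$ with $|b|\in L^p(\R^d)$ and a compactly
supported probability solution $\varrho$ such that $|b|\varrho\in L^1(\R^d)$.
\end{theorem}

\begin{remark}\rm
Consider, for bounded nonzero solutions and $1\le p<\infty$, the implication
$$
|b|\in L^p_{loc}\ \Longrightarrow\ \log\varrho\in W^{p,1}_{loc}.
$$
Apart from the open case $p=d-1\ge3$, it is true precisely when $p=2$ or $p>d-1$. Indeed, the only case not covered by
Theorems \ref{t2}, \ref{t3} and~\ref{t4} is $d=2$, $p=1$, where \cite[Theorem~3.2]{BPS} provides a counterexample.
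Two translates of the solution from (i) with disjoint supports solve one equation, so the exponent in
Corollary~\ref{uniq} cannot be lowered for $d\ge3$. Assertion (iii) shows that finite energy is needed in
Theorem~\ref{t2} for $p=2$ and $d\ge4$.
\end{remark}

\section{Justification of Theorem~\ref{t4}}

In each case we construct $\varrho\ge0$ and $F$ with $\Delta\varrho=\dv F$, where $F=0$ a.e. on $\{\varrho=0\}$. We then
put $b=F/\varrho$ on $\{\varrho>0\}$ and $b=0$ elsewhere, and normalize~$\varrho$. The balls $B_r$ are centered at the origin.
We begin with three auxiliary constructions.

{\it Potentials.} Let $N(x)=c_d|x|^{2-d}$, so that $-\Delta N=\delta_0$. For $0<r<l$ put $V_{r,l}=N*(\chi_r-\chi_l)$.
By Newton's theorem $V_{r,l}$ is nonnegative and vanishes outside~$B_l$, it equals $N-N*\chi_l$ outside~$B_r$, and
\begin{equation}\label{V}
V_{r,l}(x)\le C(|x|+r)^{2-d},\quad|\nabla V_{r,l}(x)|\le C(|x|+r)^{1-d}.
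\end{equation}
Its derivatives of order $j$ are bounded by $C_jr^{2-d-j}$.

{\it Caps.} For a compact set $K$ let $K_r$ be its closed $r$-neighborhood. Given $M\ge1$ and $k\in\mathbb N$, we call
$$
\tau=M(I_{K_{2r}}*\chi_r)^k
$$
the cap of height $M$ over~$K_r$. It equals $M$ on $K_r$ and vanishes outside $K_{3r}$. Its derivatives of order $j$ are
bounded by $C(j,k)Mr^{-j}$, and
\begin{equation}\label{cap}
|\nabla\tau|\le C(k)r^{-1}M^{1/k}(1+\tau).
\end{equation}

{\it Discretization.} Let $E\in C_0^\infty(B_1,\R^d)$ with $|E|+|DE|\le\Lambda$, and let $0<r<h<l<1$. Consider the vector measure
$$
T=\sum_{x\in h\mathbb Z^d}\sum_{i=1}^dh^{d-1}E_i(x)\,e_i\,\lambda_{x,i},
$$
where $\lambda_{x,i}$ is the length measure on the segment $[x,x+he_i]$. Then
$$
\dv T=\sum_{x\in X}q_x\delta_x,\quad q_x=h^{d-1}\sum_{i=1}^d\bigl(E_i(x)-E_i(x-he_i)\bigr),
$$
where $X$ is the set of the at most $Ch^{-d}$ lattice points with $q_x\ne0$. We have $|q_x|\le d\Lambda h^d$.
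For $K={\rm supp}\,T$,
\begin{equation}\label{T1}
|K_{3r}|\le Ch^{1-d}r^{d-1},\quad|\chi_r*T|\le C\Lambda h^{d-1}r^{1-d}I_{K_r}.
\end{equation}
Comparing $\chi_l*T$ with $\chi_l*E$ cell by cell, and $\chi_l*E$ with~$E$, we obtain
\begin{equation}\label{T2}
|E-\chi_l*T|\le C\Lambda(l+h/l).
\end{equation}
Finally, the function $w_0=-\sum_{x\in X}q_xV_{r,l}(\cdot-x)$ satisfies
\begin{equation}\label{w1}
\Delta w_0=\dv(\chi_r*T-\chi_l*T),
\end{equation}
\begin{equation}\label{w2}
|w_0(y)|\le C\Lambda\bigl[h^d({\rm dist}(y,X)+r)^{2-d}+l^2\bigr],\quad\|\nabla w_0\|_{L^1}\le C\Lambda l .
\end{equation}
Both bounds follow from~(\ref{V}). In the first one we treat separately the boundedly many points of $X$ within distance
$dh$ of~$y$, and compare the remaining sum with an integral.

\begin{lemma}\label{block}
Let $d\ge3$ and $1\le p<2$. There are $L$ and $\varepsilon_0>0$ with the following property. If
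$0<\varepsilon<\varepsilon_0$ and $E\in C_0^\infty(B_1,\R^d)$ satisfies $|E|+|DE|\le1/\varepsilon$, then there exist smooth
$w$ and $G$, supported in the $\varepsilon$-neighborhood of ${\rm supp}\,E$, such that
$$
\Delta w=\dv(G-E),\quad w\ge-1/2,\quad\|G/(1+w)\|_{L^p}\le\varepsilon,
$$
$$
|G|\le\varepsilon^{-L},\quad|D^jw|\le C_j\varepsilon^{-L(j+1)}\quad\forall\,j\ge0 .
$$
\end{lemma}
\begin{proof}
We discretize $E$ with $\Lambda=1/\varepsilon$, $l=\varepsilon^3$, $h=\varepsilon^A$ and $r=\varepsilon^{A'}$.
Here $A\ge6$ is chosen so that $h^{2-p}\le\varepsilon^7$, and then $A'>A$ so that $h^{1-d}r^{d-1-p}\le\varepsilon^5$.
Put $M=r^{-d}$ and fix $k\ge A'dp$, so that $M^{p/k}\le1/\varepsilon$. Define $s\le h$ by $s^{d-2}=h^d\varepsilon^{-2}$.

Let $\tau_1$ and $\tau_2$ be the caps of height $M$ over $X_s$ and $K_r$, and put
$$
w=w_0+\tau_1+\tau_2,\quad G=(E-\chi_l*T)+\chi_r*T+\nabla\tau_1+\nabla\tau_2 .
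$$
The equation follows from~(\ref{w1}). For small $\varepsilon$, (\ref{w2}) gives $|w_0|\le1/2$ outside $X_s$ and $|w_0|\le M/2$
everywhere. Hence $1+w\ge(1+\tau_1+\tau_2)/2$. By (\ref{T2}) we have $|E-\chi_l*T|\le C\varepsilon^2$, and by (\ref{T1}) we have
$|\chi_r*T|\le\tau_2$. Using (\ref{cap}) and the bound $|X_{3s}|\le Ch^{-d}s^d$, we obtain
$$
\int\frac{|G|^p}{(1+w)^p}\,dx\le C\varepsilon^{2p}+CM^{p/k}\bigl(h^{-d}s^{d-p}+h^{1-d}r^{d-1-p}\bigr).
$$
Since $h^{-d}s^{d-p}=\varepsilon^{-2}s^{2-p}\le\varepsilon^5$, the right-hand side is at most
$C\varepsilon^{2p}\le\varepsilon^p$. The claim about supports is clear. The remaining bounds hold because all the parameters are
fixed powers of~$\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
(i) Let $r_j=1-2^{-j}$ and $c_j=e^{-j^2}$. Take $\eta_j\in C_0^\infty(B_{r_{j+1}})$ with $0\le\eta_j\le1$, $\eta_j=1$ on $B_{r_j}$,
and $|D^n\eta_j|\le C_n2^{jn}$. For all $j$ starting from some~$j_0$, Lemma~\ref{block} applies to
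$$
E=(c_j/c_{j+2})\nabla\eta_j=e^{4j+4}\nabla\eta_j,\quad\varepsilon=\varepsilon_j=e^{-6j}.
$$
It gives $w_j$ and $G_j$, supported in the set where $\eta_{j+2}=1$. Put
$$
\varrho=\sum_{j\ge j_0}(c_j\eta_j+c_{j+2}w_j),\quad F=\sum_{j\ge j_0}c_{j+2}G_j .
$$
Since $c_j$ decays faster than any power of $\varepsilon_j$, the first series converges uniformly with all derivatives and the
second converges uniformly. Hence $\varrho\in C_0^\infty(\R^d)$ and $\Delta\varrho=\dv F$, and both $\varrho$ and $F$ vanish
outside~$B_1$. We have
$$
\varrho\ge\sum_{j\ge j_0}c_{j+2}(\eta_{j+2}+w_j),
$$
and the $j$th term is at least $c_{j+2}\eta_{j+2}/2$. So $\varrho>0$ on $B_1$ and $|b|\le\sum_j|G_j|/(1+w_j)$. This gives
$\|b\|_{L^p}\le\sum_j\varepsilon_j$. The function $(F,\varrho)\mapsto|F|^s\varrho^{1-s}$ is subadditive and does not increase
in~$\varrho$. Therefore,
$$
\int|b|^s\varrho\,dx\le\sum_{j\ge j_0}c_{j+2}\int|G_j|^s(1+w_j)^{1-s}\,dx
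\le C(s)\sum_{j\ge j_0}c_{j+2}\varepsilon_j^{-Ls}<\infty .
$$

(ii) Here $d\ge4$. We let one sink feed many sources. Let $n=m^d$ be large and let $x_1,\dots,x_n$ be the points of
$m^{-1}\mathbb Z^d\cap[1,2)^d$. Let $K$ be the union of the segments $[0,x_i]$. Let $T$ be the vector measure that carries flux $1/n$
along each of them, so that
$$
\dv T=\delta_0-\frac1n\sum_{i=1}^n\delta_{x_i}.
$$
Put $A=2+2/(d-1-p)$, $r=n^{-A}$ and $M=r^{-d}$, and fix $k$ with $dp/k\le(d-1-p)/2$. Let $\tau$ be the cap of height $M$ over~$K_r$,
let $V=V_{r,1}$, and set
$$
w=\frac1n\sum_{i=1}^nV(\cdot-x_i)+V+\tau,\quad G=\chi_r*T-\chi_1*T+2\nabla V+\nabla\tau .
$$
Then $\Delta w=\dv G$ and $0\le w\le Cn^{Ad}$. The supports of $w$ and $G$ lie in a ball independent of~$n$.
We have $|\chi_1*T|\le C$ and $|\chi_r*T|\le C\tau$. Moreover $|\nabla V|\le C|x|^{-1}(1+w)$, because $1+V\ge cN$ outside $B_r$ and $\tau=M$
on~$B_r$. Since $p<d$ and $|K_{3r}|\le Cnr^{d-1}$, estimate (\ref{cap}) yields
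\begin{equation}\label{up}
\int\frac{|G|^p}{(1+w)^p}\,dx\le C+CnM^{p/k}r^{d-1-p}\le C .
\end{equation}

Let $s=n^{-1/(d-2)}$, so that $r<s$ and $s=o(1/m)$. The shells $\{s<|x-x_i|<2s\}$ are disjoint. Since $nr^{d-1}=o(s^d)$, at least half of
each shell lies outside $K_{3r}$. On this part of the $i$th shell, $w$ and $\nabla w$ differ from $n^{-1}N(\cdot-x_i)$ and its gradient by
at most~$C$, since the sums $n^{-1}\sum_{j\ne i}|x_i-x_j|^{1-d}$ are bounded. Hence there $w\le C$ and $|\nabla w|\ge c/s$. It follows that
\begin{equation}\label{low}
\int|\nabla\log(1+w)|^p\,dx\ge cns^{d-p}=cn^{(p-2)/(d-2)} .
\end{equation}

Now let $D_j$, $j\ge1$, be the disjoint balls with centers $y_j=2^{-j}e_1$ and radii $2^{-j-3}$. Take a radial function $\phi\ge0$,
smooth outside the origin, such that $\phi=j^2$ on $D_j$, $\phi(x)=|x|$ for $|x|\ge1$, and
$|\nabla\phi(x)|\le C|x|^{-1}\log(2/|x|)$ for $|x|<1$. Let $w_j,G_j$ be the functions constructed above for $n=n_j=2^{\beta dj}$, where the
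integer $\beta$ is so large that $\beta d(p-2)/(d-2)\ge d-p$. Let $t_j=c2^{-j}$, with $c$ so small that the $j$th terms below are supported
in~$D_j$, and put
$$
\varrho=e^{-\phi}+\sum_je^{-j^2}w_j\Bigl(\frac{\cdot-y_j}{t_j}\Bigr),\quad
F=\nabla e^{-\phi}+\sum_j\frac{e^{-j^2}}{t_j}G_j\Bigl(\frac{\cdot-y_j}{t_j}\Bigr).
$$
The function $\varrho$ is bounded and integrable, since $e^{-j^2}n_j^{Ad}\to0$. By (\ref{up}) the integral of $|b|^p$ over $D_j$ is at most
$Ct_j^{d-p}$, and outside these balls $b=-\nabla\phi$. Hence $|b|\in L^p_{loc}$. In particular, the series for $F$ converges in~$L^1$, and
$\Delta\varrho=\dv F$. By (\ref{low}) the integrals of $|\nabla\log\varrho|^p$ over the balls $D_j$ are bounded away from zero for large~$j$.
So $\log\varrho\notin W^{p,1}_{loc}$.

(iii) Let $\varrho_0\in C_0^\infty(\R^d)$ be positive on $B_1$ and zero elsewhere. Let $\mathcal E$ be the class of integrable vector fields
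that are smooth in $B_1$ and vanish outside it. We claim that for every $E\in\mathcal E$ and $\kappa>0$ there are $E'\in\mathcal E$ and smooth
$\tau\ge0$ and $G$ with compact supports in $B_1$ such that
$$
\Delta\tau=\dv(G+E'-E),\quad\|G\|_{L^1}\le d\|E\|_{L^1}+\kappa,
$$
$$
\|E'\|_{L^1}+\|\tau\|_{L^1}+\|G/(\varrho_0+\tau)\|_{L^p(B_1)}\le\kappa .
$$
A part of $E$ with small $L^1$-norm can be moved into~$E'$, so we can assume that $E$ has compact support in~$B_1$. We discretize $E$ and put
$$
E'=E-\chi_l*T-\nabla w_0,\quad G=\chi_r*T+\nabla\tau,
$$
where $\tau$ is the cap of height $M=r^{2-d+\alpha}$ over~$K_r$. Here $\alpha\in(0,1)$ satisfies $p(1+\alpha)<d-1$, and $k\ge d/\alpha$.
The equation follows from~(\ref{w1}).

Choose first $l$ and then $h$ so small that all supports lie in a compact subset of $B_1$ independent of~$r$, that
$\|E'\|_{L^1}\le\kappa/2$ for all $r<h$, and that the total variation of $T$ is at most $d\|E\|_{L^1}+\kappa/2$. This is possible by (\ref{T2})
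and~(\ref{w2}). Now let $r\to0$. With constants independent of~$r$, (\ref{cap}) and (\ref{T1}) give
$$
\|\tau\|_{L^1}+\|\nabla\tau\|_{L^1}\le Cr^\alpha,\quad
\frac{|G|}{\varrho_0+\tau}\le Cr^{-1-\alpha}I_{K_{3r}} .
$$
Since $|K_{3r}|\le Cr^{d-1}$, the claim holds for small~$r$.

Starting from $E_1=\nabla\varrho_0$, apply the claim to $E_n$ with $\kappa=2^{-n}$. This gives $\tau_n$, $G_n$ and $E_{n+1}=E_n'$, and
$$
\Delta\Bigl(\varrho_0+\sum_{j\le n}\tau_j\Bigr)=\dv\Bigl(E_{n+1}+\sum_{j\le n}G_j\Bigr).
$$
The series $\varrho=\varrho_0+\sum_j\tau_j$ and $F=\sum_jG_j$ converge in~$L^1$, and $E_n\to0$ in~$L^1$. Hence $\Delta\varrho=\dv F$.
Both $\varrho$ and $F$ vanish outside~$B_1$. On $B_1$ we have $|b|\le\sum_j|G_j|/(\varrho_0+\tau_j)$, so $|b|\in L^p(\R^d)$.
\end{proof}

\end{document}
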